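\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathcal{A}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\power}{power}
\DeclareMathOperator{\aut}{aut}

\begin{document}

\title{Truncated Floer homology and Hofer distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_g$ be a closed surface of genus $g\geq4$ and $M$ any closed symplectic manifold. J.~Zhang proved that, for every prime $p$ larger than twice the total Betti number of $M$, there are Hamiltonian diffeomorphisms of $\Sigma_g\times M$ arbitrarily far from all $p$-th powers in Hofer's metric. We give a short proof, which counts the generators of one module over the Novikov ring and uses no barcodes, mapping cones or index computations. It applies to $g\geq 2$ and to every odd prime not dividing the total Betti number of $M$.
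\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns how far a Hamiltonian diffeomorphism can be from having a root. We begin with the notation. Manifolds are connected, and Hamiltonians are $1$-periodic in time. A Hamiltonian $H$ on a closed symplectic manifold $(X,\omega)$ has a flow $\phi_H^t$, and
\[
H^{(k)}(t,x)=kH(kt,x)
\]
generates the $k$-th power of $\phi_H^1$. Hofer's metric on $\Ham(X)$ is
\[
d(\phi,\psi)=\inf\left\{\int_0^1\Big(\max_X(H_t-G_t)-\min_X(H_t-G_t)\Big)\,dt\right\},
\]
where $H$ and $G$ range over the Hamiltonians with $\phi_H^1=\phi$ and $\phi_G^1=\psi$.

\begin{dfn}
For a prime $p$, put
\[
\power_p(X)=\sup_{\phi\in\Ham(X)}\ \inf_{\theta\in\Ham(X)}d(\phi,\theta^p).
\]
Define $\aut(X)$ in the same way, with autonomous Hamiltonian diffeomorphisms in place of $p$-th powers.
\end{dfn}

An autonomous map has roots of all orders, so $\aut(X)\geq\power_p(X)$. Polterovich and Shelukhin \cite{PS16} conjectured that $\aut(X)$ is always infinite. They proved that $\power_p(\Sigma_g\times M)=+\infty$ when $\Sigma_g$ is a closed surface of genus $g\geq4$ and $M$ is symplectically aspherical. Zhang removed the assumption on $M$ for large $p$. Write $B(M)=\sum_i\dim H_i(M;\Q)$.

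\begin{theorem}[Zhang \cite{Zha19}]\label{zhang}
If $g\geq4$, $M$ is a closed symplectic manifold and $p>2B(M)$ is prime, then $\power_p(\Sigma_g\times M)=+\infty$.
\end{theorem}

Later work treats monotone $M$ \cite{PSS17}, surfaces of genus two and three \cite{Cho}, further manifolds of higher dimension \cite{Wan}, and the distance to autonomous maps on the torus \cite{Kha} and on the sphere \cite{PS26}. To our knowledge, the proof in \cite{Zha19} is the only one that allows arbitrary $M$. We give a short proof of the following statement, which contains Theorem \ref{zhang}.

\begin{theorem}\label{main}
Let $\Sigma_g$ be a closed surface of genus $g\geq2$ with an area form, and let $M$ be any closed symplectic manifold. If the prime $p$ does not divide $2B(M)$, then
\[
\power_p(\Sigma_g\times M)=+\infty .
\]
\end{theorem}

\begin{cor}
For such $\Sigma_g$ and $M$, we have $\aut(\Sigma_g\times M)=+\infty$.
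\end{cor}

Both \cite{Zha19} and \cite{PSS17} also give criteria, in terms of quantum homology, that cover some primes dividing $2B(M)$. We do not treat those primes.

\subsection{Outline of the paper and summary of results}

\subsubsection{Construction of the obstruction}
Let $\Lambda_0$ be the Novikov ring over $\Q$, with variable $T$. For a finitely generated $\Lambda_0$-module $W$, let $\mu(W)$ be its minimal number of generators.

Fix a prime $p$, a free homotopy class $\alpha$ of loops in $X$, and a number $E>0$. Call a Hamiltonian \emph{nondegenerate} if its $1$-periodic orbits in the class $\alpha$ are nondegenerate. For such a Hamiltonian $H$, let $V(H)$ be its Floer homology in the class $\alpha$ with coefficients in $\Lambda_0/T^E$. Rotating loops by $1/p$ defines an automorphism $R$ of $V(H^{(p)})$ with $R^p=1$. Section \ref{prelim} recalls these constructions.

\begin{dfn}
Let $\phi=\phi_H^1$, with $H^{(p)}$ nondegenerate. For $c\geq0$, put
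\[
N_\phi(c)=\mu\Big(T^c\,(R-1)\,V(H^{(p)})\Big).
\]
\end{dfn}

This integer does not depend on the choice of $H$. It has the following two properties whenever it is defined.

\begin{prop}\label{div}
If $\psi=\theta^p$ with $\theta\in\Ham(X)$, then $p$ divides $N_\psi(c)$ for every $c\geq0$.
\end{prop}

\begin{prop}\label{lip}
If $d(\phi,\psi)<\delta$, then $N_\phi(c+p\delta)\leq N_\psi(c)$ for every $c\geq0$.
\end{prop}

\subsubsection{The egg-beater model and the product}
The examples are products of an egg-beater map of $\Sigma_g$ with a fixed map of $M$.

\begin{prop}\label{prod}
Let $g\geq 2$. There is a constant $\beta\geq0$, depending only on $M$ and $p$, with the following property. For every $E>\beta$, there are a class $\alpha$ and a map $\phi\in\Ham(\Sigma_g\times M)$ such that
\[
N_\phi(c)=(p-1)\,4^p\,B(M)\qquad\text{for }\beta\leq c<E.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
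Let $E>\beta$, and take $\alpha$ and $\phi$ from Proposition \ref{prod}. Suppose that $\psi=\theta^p$ satisfies
\[
d(\phi,\psi)<\delta<\frac{E-\beta}{2p}.
\]
After a $C^\infty$-small perturbation of $\theta$, all fixed points of $\theta^{p^2}$ are nondegenerate, so $N_\psi$ is defined. Two applications of Proposition \ref{lip} give
\[
N_\phi(\beta+2p\delta)\leq N_\psi(\beta+p\delta)\leq N_\phi(\beta).
\]
Both outer terms equal $(p-1)4^pB(M)$, which is not divisible by $p$. This contradicts Proposition \ref{div}. Hence $\power_p(\Sigma_g\times M)\geq(E-\beta)/2p$ for every $E>\beta$.
\end{proof}

\subsubsection{Relation to earlier work}
The strategy is that of \cite{PS16}. Loop rotation (credited there to Seidel), the operator $R-1$, divisibility by $p$ coming from a cyclotomic field, and egg-beater maps with $4^p$ widely separated periodic orbits all come from that paper. Images of operators on Floer homology are also used in \cite{PSS17}. The idea of handling general $M$ by recording only the lengths of bars is Zhang's \cite{Zha19}. Those lengths are the torsion exponents of \cite{FOOO}; see \cite{UZ16, She22}. In that language, $\mu(T^cW)$ counts the bars of $W$ longer than $c$.

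Our contribution consists of three simplifications.
\begin{itemize}
\item The number $N_\phi(c)$ is the dimension of a $\Q$-vector space on which a root of $\phi$ acts, and it is defined from homology, where $R^p=1$ holds exactly. This replaces the mapping cones, the chain-level corrections of the rotation, the equivariant singular value decompositions and the triangulated categories of \cite{Zha19}.
\item Modulo $T^E$, no Floer trajectory of the egg-beater survives. This replaces the index formula and the computation of barcodes of cones and tensor products.
\item We use an egg-beater whose two annuli cross once. Its orbits and actions can be read off from one recurrence, so we need not quote the analysis in \cite{PS16}.
\end{itemize}
The substantial outside input is the standard construction of Hamiltonian Floer homology on closed symplectic manifolds, on which \cite{Zha19} also rests.

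\section{Preliminaries on Hamiltonian Floer theory}\label{prelim}

\subsection{Modules over the Novikov ring}
The Novikov ring is
\[
\Lambda_0=\Big\{\sum_{i\geq0} q_iT^{r_i}\ \Big|\ q_i\in\Q,\ r_i\in[0,\infty),\ r_i\to\infty\Big\}.
\]
Every nonzero element is a unit times a power of $T$. So among finitely many elements, one divides all the others. The ring is local, with maximal ideal $\m$ and residue field $\Q$. By Nakayama's lemma,
\[
\mu(W)=\dim_\Q W/\m W
\]
for every finitely generated module $W$. The next lemma is standard.

\begin{lemma}\label{alg}
\textup{(a)} If $W$ is finitely generated and $W'$ is a quotient or a finitely generated submodule of $W$, then $\mu(W')\leq\mu(W)$.

\textup{(b)} A $\Z/2$-graded complex $(C,\partial)$, free of finite rank over $\Lambda_0$, is a direct sum of complexes of two kinds: $\Lambda_0$ with zero differential, and $\Lambda_0\xrightarrow{T^r}\Lambda_0$ with $r\geq0$.
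\end{lemma}

\begin{proof}
(a) The case of a quotient is clear. For a submodule, lift its generators along a surjection $\Lambda_0^n\to W$ with $n=\mu(W)$. It suffices to show that finitely many vectors in $\Lambda_0^n$ span a module generated by at most $n$ elements. Choose one of the vectors whose first coordinate divides the first coordinates of the others. Use it to clear those coordinates, and induct on $n$.

(b) If $\partial\neq0$, write $\partial=T^rD$ with $D\not\equiv0$ modulo $\m$. Choose a homogeneous $v$ with $Dv\notin\m C$, and a homogeneous linear functional $\xi$ with $\xi(Dv)=1$. Then $\xi(v)=0$ by parity, and
\[
w\mapsto \xi(Dw)\,v+\xi(w)\,Dv
\]
is a projection onto the span of $v$ and $Dv$ that commutes with $\partial$. Its kernel is free because $\Lambda_0$ is local. Induct on the rank.
\end{proof}

Modulo $T^E$, the homology of a summand of the second kind consists of two cyclic modules killed by $T^r$. Hence $H_*(C/T^EC)$ is finitely generated. Moreover, if $k$ is the rank of $H_*(C)$ and $\beta\geq0$ is an upper bound for the exponents $r$, then
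\begin{equation}\label{trunc}
T^c\,H_*(C/T^EC)\cong(\Lambda_0/T^{E-c})^{k}\qquad\text{for }\beta\leq c<E .
\end{equation}

\subsection{Floer complexes}
Our sign convention is $\omega(\cdot,X_H)=dH$. For nondegenerate $H$, the Floer complex $CF(H)_\alpha$ is a free $\Z/2$-graded $\Lambda_0$-module with one generator for each $1$-periodic orbit in the class $\alpha$. The differential and the continuation maps count Floer cylinders. A cylinder $u$ from an orbit $\gamma_-$ of $H$ to an orbit $\gamma_+$ of $G$ is given the weight $T^{e(u)}$, where
\[
e(u)=\int u^*\omega+\int_0^1H(t,\gamma_-(t))\,dt-\int_0^1G(t,\gamma_+(t))\,dt .
\]
When the Hamiltonian does not vary along the cylinder, $e(u)$ is the energy of $u$. In that case it is nonnegative, and it vanishes only for stationary cylinders $u(s,t)=\gamma(t)$.

For general $X$, the counts are rational virtual counts on moduli spaces of broken cylinders with sphere bubbles, and an empty moduli space contributes zero. They depend on \emph{auxiliary data}: an almost complex structure and the choices in the virtual construction. We refer to \cite[\S10]{Par16} for the construction, to \cite[\S3]{Var21} for its formulation over $\Lambda_0$ (up to sign conventions), and to \cite[\S5]{Ush13} for noncontractible orbits. Put
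\[
V(H)=H_*\big(CF(H)_\alpha/T^E\,CF(H)_\alpha\big).
\]
Only the moduli spaces with $e(u)<E$ enter this definition. We use the following standard properties.

\smallskip
\noindent\textbf{(F1) Continuation.} If $H\geq G$, a monotone homotopy gives a chain map $CF(H)_\alpha\to CF(G)_\alpha$. Up to chain homotopy over $\Lambda_0$, these maps are independent of choices and compatible with composition. For $G=H$ they identify the modules $V(H)$ defined by different auxiliary data. If $G=H-f(t)$ with $f\geq0$, then $V(G)=V(H)$ and the induced map is multiplication by $T^{\int_0^1 f}$.

\smallskip
\noindent\textbf{(F2) Rank} \cite{FO99, LT98, Par16}\textbf{.} For the class of contractible loops, the homology of $CF(H)_\alpha$ has rank $B(X)$.

\smallskip
The other two properties come from changes of variables in Floer's equation. These preserve $e(u)$, and they give isomorphisms of complexes when the auxiliary data are transported along with the cylinders.

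\smallskip
\noindent\textbf{(F3) Rotation} (compare \cite[\S3]{PS16})\textbf{.} If $H$ is $1/k$-periodic in time, the substitution $u(s,t)\mapsto u(s,t+1/k)$ induces an automorphism $R_k$ of $V(H)$. On chains, it is the relabelling of orbits followed by a continuation map that restores the auxiliary data. The substitutions carry continuation cylinders to continuation cylinders, and they compose by adding the angles. So by (F1), $R_k$ commutes with the continuation maps between $1/k$-periodic Hamiltonians, and
\[
R_k^k=1,\qquad R_{kl}^{\,l}=R_k\ \text{ if $H$ is $1/(kl)$-periodic.}
\]
We write $R=R_p$.

\smallskip
\noindent\textbf{(F4) Change of isotopy} (compare \cite{Sei97} and \cite[Proposition 5.3]{Ush13})\textbf{.} If $\phi_H^1=\phi_G^1$, there is an isomorphism $V(H^{(p)})\cong V(G^{(p)})$ commuting with $R$. Indeed, $\ell_t=\phi_G^t(\phi_H^t)^{-1}$ is $1$-periodic, and the isomorphism is induced by $u(s,t)\mapsto\ell_{pt}(u(s,t))$. This substitution commutes with rotation by $1/p$. It preserves $\alpha$ because the orbits of a Hamiltonian loop are contractible.

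\smallskip
By (F4), $N_\phi$ depends only on $\phi$, once $p$, $\alpha$ and $E$ are fixed.

\section{Proof of Proposition \ref{div}}

Write $\theta=\phi_G^1$. We may compute $N_\psi$ from the Hamiltonian $G^{(p)}$, that is, from $V=V(G^{(p^2)})$. By (F3), this module has an automorphism $S=R_{p^2}$ with $S^p=R$. It preserves
\[
W=T^c(R-1)V.
\]
Since $R^p=1$, the operator
\[
1+R+\dots+R^{p-1}=1+S^p+\dots+S^{p(p-1)}
\]
vanishes on $W$. The right-hand side is the $p^2$-th cyclotomic polynomial in $S$, which is irreducible over $\Q$. So $W/\m W$ is a vector space over the field $\Q(e^{2\pi i/p^2})$, which has degree $p(p-1)$ over $\Q$. Therefore $p$ divides $\dim_\Q W/\m W=N_\psi(c)$. \qed

\section{Lipschitz continuity}

\begin{proof}[Proof of Proposition \ref{lip}]
Since $d(\phi,\psi)<\delta$, we can generate $\phi$ by $H$ and $\psi$ by $G$ in such a way that, after adding a function of time to $G$,
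\[
H\geq G\geq H-f(t),\qquad\int_0^1f(t)\,dt=\delta,
\]
for a smooth $1$-periodic function $f$. Apply (F1) and (F3) to the inequalities $H^{(p)}\geq G^{(p)}\geq H^{(p)}-pf(pt)$. We obtain maps
\[
V(H^{(p)})\xrightarrow{\ \Phi\ }V(G^{(p)})\xrightarrow{\ \Psi\ }V(H^{(p)})
\]
that commute with $R$ and satisfy $\Psi\Phi=T^{p\delta}$. Hence
\[
T^{c+p\delta}(R-1)V(H^{(p)})\ \subset\ \Psi\big(T^c(R-1)V(G^{(p)})\big).
\]
The left side is thus a finitely generated submodule of a quotient of $T^c(R-1)V(G^{(p)})$, and Lemma \ref{alg}(a) applies.
\end{proof}

\section{Computation of the egg-beater model on $\Sigma_g$}\label{egg-sec}

Let $g\geq2$, and let $\omega$ be the area form of $\Sigma_g$. Every map from a torus to $\Sigma_g$ has degree zero. So a Hamiltonian $K$ has a single-valued action on the loops in a class $\alpha$,
\[
\A_K(\gamma)=\int_0^1K(t,\gamma(t))\,dt-\int w^*\omega,
\]
where $w$ is any cylinder from a fixed reference loop to $\gamma$.

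\begin{prop}\label{egg}
For every $E>0$, there are a Hamiltonian $K$ on $\Sigma_g$ and a class $\alpha$ with the following properties.
\begin{itemize}
\item[(i)] The $1$-periodic orbits of $K^{(p)}$ in the class $\alpha$ are nondegenerate, and rotation by $1/p$ permutes them in exactly $4^p$ cycles of length $p$.
\item[(ii)] The actions of any two of these orbits are equal or differ by at least $E$.
\end{itemize}
\end{prop}

\subsection{The model}
Let $I=[\frac14,\frac34]$, and let
\[
U=\{(x,y)\in\R^2/\Z^2\mid x\in I\text{ or }y\in I\}.
\]
This is a torus with a square removed. Form $\Sigma_g$ by attaching $g-1$ handles inside the square, and extend $dx\wedge dy$ from $U$ to an area form. By Moser's theorem, every area form on $\Sigma_g$ is diffeomorphic to a constant multiple of this one. Scaling the form and $K$ by the same constant only scales the actions, so it suffices to treat this form.

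The horizontal and vertical core circles $a$ and $b$ freely generate $\pi_1(U)$. The group
\[
\pi_1(\Sigma_g)=\langle a,b,a_2,b_2,\dots,a_g,b_g\mid[a,b][a_2,b_2]\cdots[a_g,b_g]\rangle
\]
retracts onto $\pi_1(U)$: send $a_2$ to $b$, $b_2$ to $a$, and the remaining $a_i,b_i$ to $1$. So words in $a$ and $b$ that are conjugate in $\pi_1(\Sigma_g)$ are conjugate in the free group.

Choose a smooth function $h$ on $\R/\Z$, supported in the interior of $I$, whose derivative is one positive bump of height $1$ followed by one negative bump. We arrange that, for $0<\sigma<1$, the equation $h'=\sigma$ has exactly two solutions $z^-(\sigma)<z^+(\sigma)$ in $I$, with $h''\neq0$ at both. The number
\[
\kappa(\sigma)=\int_{z^-(\sigma)}^{z^+(\sigma)}\big(h'(z)-\sigma\big)\,dz
\]
is positive and tends to $0$ as $\sigma\to1$. We can therefore fix slopes $0<\sigma_1<\dots<\sigma_{2p}<1$ with
\begin{equation}\label{halving}
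\kappa(\sigma_{j+1})\leq\tfrac12\kappa(\sigma_j)\qquad(1\leq j<2p).
\end{equation}

Let $\rho$ be a smooth function on $\R/\Z$, supported in $(0,\frac12)$, with integral $1$. For large $\lambda$, put
\[
K(t,x,y)=\lambda\rho(t-\tfrac12)\,h(x)-\lambda\rho(t)\,h(y)
\]
on $U$, and $K=0$ elsewhere. In one period, its flow first adds $\lambda h'(y)$ to $x$ and then adds $\lambda h'(x)$ to $y$. Let $n_j=\lfloor\lambda\sigma_j\rfloor$; for large $\lambda$ these are distinct positive integers. Let $\alpha$ be the class of
\[
a^{n_1}b^{n_2}\cdots a^{n_{2p-1}}b^{n_{2p}}.
\]

\subsection{Proof of Proposition \ref{egg}}

\emph{Step 1: the recurrence.} A $1$-periodic orbit of $K^{(p)}$ in the class $\alpha$ is nonconstant, so it lies in $U$. It consists of $2p$ segments, indexed by $j\in\Z/2p$, which are horizontal for odd $j$ and vertical for even $j$. Let $z_j\in[0,1)$ be the coordinate that is constant on the $j$-th segment. Along that segment, the other coordinate runs from $z_{j-1}$ to
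\[
z_{j-1}+\lambda h'(z_j)=z_{j+1}+m_j,\qquad m_j\in\Z .
\]
The endpoints of the segments lie in the contractible cross $U\cap[0,1)^2$. Hence the orbit represents $a^{m_1}b^{m_2}\cdots a^{m_{2p-1}}b^{m_{2p}}$. Comparing cyclically reduced words, we see that this is the class $\alpha$ exactly when $(m_j)$ is a cyclic shift of $(n_j)$ by an even number of places.

Rotation by $1/p$ shifts $(m_j)$ by two places, and the $n_j$ are distinct. So the orbits fall into cycles of length $p$, and each cycle has exactly one member with $(m_j)=(n_j)$. For that member,
\begin{equation}\label{rec}
h'(z_j)=\frac{n_j+z_{j+1}-z_{j-1}}{\lambda},\qquad j\in\Z/2p.
\end{equation}
The right side is positive, so $z_j\in I$. Conversely, every solution $z\in I^{2p}$ of \eqref{rec} defines such an orbit.

\smallskip
\emph{Step 2: the count.} As $\lambda\to\infty$, the system \eqref{rec} converges in $C^1(I^{2p})$ to the uncoupled system $h'(z_j)=\sigma_j$. The latter has the $4^p$ solutions $z_j=z^\pm(\sigma_j)$, all interior and with invertible Jacobian. By compactness and the implicit function theorem, for large $\lambda$ the system \eqref{rec} has exactly $4^p$ solutions, one converging to each of these, and its Jacobian at each is invertible. A nonzero vector fixed by the linearized return map of an orbit would give a nonzero solution of the linearization of \eqref{rec}. So the orbits are nondegenerate, and (i) follows.

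\smallskip
\emph{Step 3: the actions.} Rotation does not change the action, since $K^{(p)}$ is $1/p$-periodic and rotating a loop sweeps out zero area. It therefore suffices to compare the solutions of \eqref{rec}.

For arbitrary $z\in I^{2p}$, let $\gamma_z$ be the loop whose $j$-th segment lies at level $z_j$ and runs from $z_{j-1}$ to $z_{j+1}+n_j$, with the same time profile as the orbits above. These loops form a smooth family in the class $\alpha$ that contains those orbits. The integral of $K^{(p)}$ along $\gamma_z$ is $\sum_j(-1)^j\lambda h(z_j)$. Varying $z_j$ moves the $j$-th segment sideways, which sweeps out area at the rate $(-1)^j(n_j+z_{j+1}-z_{j-1})$. Hence, up to a constant independent of $z$,
\[
\A_{K^{(p)}}(\gamma_z)=\sum_{j=1}^{2p}(-1)^j\big(\lambda h(z_j)-n_jz_j-z_jz_{j+1}\big).
\]
Take two distinct solutions of \eqref{rec}. As $\lambda\to\infty$, the difference of their actions divided by $\lambda$ tends to
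\[
\sum_{j=1}^{2p}\epsilon_j\,\kappa(\sigma_j),\qquad\epsilon_j\in\{0,\pm1\}\text{ not all zero}.
\]
By \eqref{halving}, the first nonzero term outweighs all the later ones together, so this limit is nonzero. Thus (ii) holds for large $\lambda$. \qed

\section{Computation of the product $\Sigma_g\times M$}

\begin{proof}[Proof of Proposition \ref{prod}]
Fix a Hamiltonian $F$ on $M$ such that all fixed points of $(\phi_F^1)^p$ are nondegenerate. Let $C$ be the Floer complex of $F^{(p)}$ in the class of contractible loops, and let $\beta\geq0$ bound the exponents in its decomposition from Lemma \ref{alg}(b). Given $E>\beta$, put $W=H_*(C/T^EC)$. By (F2) and \eqref{trunc},
\begin{equation}\label{W}
\mu(T^cW)=B(M)\qquad\text{for }\beta\leq c<E.
\end{equation}
Take $K$ and $\alpha$ from Proposition \ref{egg}. On $\Sigma_g\times M$, let $H=K+F$ and $\phi=\phi_H^1$. Use the class of loops that project to $\alpha$ in $\Sigma_g$ and to contractible loops in $M$, and use split almost complex structures. The generators of the Floer complex of $H^{(p)}$ are the pairs consisting of an orbit $\gamma$ from Proposition \ref{egg} and a generator of $C$.

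\smallskip
\emph{Step 1: the complex splits modulo $T^E$.} Let $u=(u_\Sigma,u_M)$ be a cylinder, possibly broken and with bubbles, that enters the differential or a continuation map changing only the auxiliary data. Then $e(u)=e(u_\Sigma)+e(u_M)$, and both terms are nonnegative. The first term is the difference of the actions of two orbits of $K^{(p)}$. If $e(u)<E$, this difference is zero by Proposition \ref{egg}(ii), so $u_\Sigma$ is stationary.

Modulo $T^E$, the complex is therefore a direct sum of subcomplexes $C_\gamma$, one for each $\gamma$, and those continuation maps preserve each summand. Thus
\[
V(H^{(p)})=\bigoplus_\gamma V_\gamma,\qquad V_\gamma=H_*(C_\gamma).
\]
By the description of $R$ on chains in (F3), $R$ maps $V_\gamma$ to $V_{\gamma(\cdot+1/p)}$.

\smallskip
\emph{Step 2: each $V_\gamma$ is isomorphic to $W$.} By Step 1, the moduli spaces defining $C_\gamma$ are those defining $C/T^EC$, multiplied by the stationary cylinder over $\gamma$. Since $\gamma$ is nondegenerate, the linearized operator of that cylinder is invertible. It remains so when constant spheres are attached, because the Cauchy--Riemann operator on a trivial bundle over a sphere is surjective with only constants in its kernel. So the $\Sigma_g$-direction contributes neither deformations nor obstructions. We may then use for these moduli spaces the perturbation data pulled back from $M$, and the counts are those on $M$. This gives $C_\gamma\cong C/T^EC$, up to a shift of grading. (It is the simplest case of the K\"unneth formula, in which one factor has a single generator.)

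\smallskip
\emph{Step 3: the count.} In each of the $4^p$ cycles of orbits, use the powers of $R$ to identify the $p$ summands with one another. Since $R^p=1$, this writes $V(H^{(p)})$ as a direct sum of $4^p$ copies of $W^p$, with $R$ acting on each by the cyclic shift. The image of $R-1$ on $W^p$ consists of the $p$-tuples with sum zero, so it is isomorphic to $W^{p-1}$. Hence
\[
T^c(R-1)V(H^{(p)})\cong(T^cW)^{(p-1)4^p},
\]
and \eqref{W} gives $N_\phi(c)=(p-1)4^pB(M)$ for $\beta\leq c<E$.
\end{proof}

\end{document}
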